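# Holographic data of conformal gravity with a regular interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which real-analytic sources and one-point functions occur in four-dimensional conformal gravity with AdS asymptotics, without assuming any symmetry. Such data belong to a solution if and only if they obey the Ward identities and one scalar constraint. The solution can always be taken smooth on an entire spatial slice of any prescribed topology. Under Neumann boundary conditions, and for every analytic boundary metric, four of the five components of the partially massless response (PMR) are free functions. The main step is a proof that the initial value constraints of conformal gravity have no gluing obstruction. For general data the solutions are constructed for a short time. For a family of pp-waves they cover an arbitrarily long boundary time.

## 1. Introduction

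Conformal gravity (CG) is the theory with a Weyl-squared Lagrangian. Its fourth-order equations admit all Einstein metrics, together with further modes that include ghosts. Maldacena [1] argued that a Neumann condition at the boundary, combined with a condition in the interior, singles out the Einstein solutions. The holographic description of CG [2] has two sources, the boundary metric $\gamma^{(0)}$ and the subleading Fefferman–Graham (FG) coefficient $\gamma^{(1)}$. Their responses are the stress tensor $\tau$ and the PMR $P$. The Neumann condition is $\gamma^{(1)}=0$.

The relation between these tensors has mostly been studied through exact solutions, such as black holes [3, 4] and NUT spaces [5]. Bhatnagar and Lovrekovic [6], extending an example of [7], used pp-waves to show that either of $\gamma^{(1)}$ and $P$ can vanish while the other does not. These waves have a null Killing vector. Without symmetry, Alaee and Woolgar [8] studied formal series with $\gamma^{(1)}=0$ in Riemannian signature, and asked what the free data are in Lorentzian signature. Gursky and Zhang [9] proved Riemannian rigidity theorems under additional boundary conditions.

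Here we replace the examples by a necessary and sufficient condition on $(\gamma^{(0)},\gamma^{(1)},P,\tau)$. We also show that regularity on a whole spatial slice, of any topology, adds no further condition (Theorem 1). The two phenomena found in [6] then become special cases of general families (Corollaries 1 and 2).

The constraints we use are those of the canonical formulation of CG [10], and solving the equations near the boundary is a Cauchy–Kovalevskaya argument. The new ingredient is Theorem 2, which completes any such boundary region to a smooth interior. Its method builds on Corvino–Schoen gluing [11] and on support-preserving solution operators [12]. The idea of removing obstructions through quadratic terms comes from obstruction-free gluing in Einstein gravity [13], where a positivity condition remains. In CG the relevant term has no sign, and data with an arbitrarily large error can be corrected.

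## 2. Conformal gravity

We set the coupling to one, so that
$$S=\int d^4x\sqrt{|g|}\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}.$$
Its variational derivative is a non-zero multiple of the Bach tensor $B_{\mu\nu}=(\nabla^\rho\nabla^\sigma+\frac12R^{\rho\sigma})C_{\mu\rho\nu\sigma}$, which is traceless and divergence-free. The equation $B_{\mu\nu}=0$ is Weyl invariant.

**Splitting along a hypersurface.** We need the same splitting at the timelike boundary ($\epsilon=1$) and on a spacelike slice ($\epsilon=-1$). Write
$$g=\epsilon N^2dw^2+h_{ij}(dx^i+\beta^idw)(dx^j+\beta^jdw),\qquad K=\frac{\dot h-\mathcal L_\beta h}{2N},$$
where an overdot means $\partial_w$. Let $D$ and $r_{ij}$ be the connection and Ricci tensor of $h$. We write $A\cdot A'$ for full contraction and $A^\circ$ for the traceless part. The Gauss, Codazzi and Ricci equations give
$$C^2=8E\cdot E+4\epsilon M\cdot M,\qquad E=-\tfrac12\Big[\frac{\dot K-\mathcal L_\beta K+\epsilon DDN}{N}+\epsilon r-(\operatorname{tr}K)K\Big]^\circ .$$
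Here $E$ is the electric part of the Weyl tensor. The magnetic part $M_{ijk}$ is the totally traceless part of $D_jK_{ik}-D_kK_{ij}$.

Replace $8E\cdot E$ by $4P\cdot E-\frac12P\cdot P$, with an auxiliary traceless tensor $P$, and impose the definition of $K$ with a multiplier $\tau$. After tangential integrations by parts,
$$S=\int dw\,d^3x\sqrt{|h|}\,\big(-\tau\cdot\dot h-2P\cdot\dot K+N\mathcal H-2\beta^i\mathcal H_i\big),\tag{2.1}$$
where
$$\mathcal H=2\tau\cdot K-2\epsilon\,(D_iD_jP^{ij}+r\cdot P)+2(\operatorname{tr}K)K\cdot P-\tfrac12P\cdot P+4\epsilon M\cdot M,\tag{2.2}$$
$$\mathcal H_i=D_j\tau^j{}_i+2D_j(P^{jk}K_{ki})-P^{jk}D_iK_{jk}.\tag{2.3}$$

In the Gaussian gauge $N=1$, $\beta=0$, varying $P$ and $K$ gives
$$P=4E,\qquad \tau^{ij}=-\partial_wP^{ij}-2(\operatorname{tr}K)P^{ij}-h^{ij}K\cdot P+4\epsilon D_l(M^{ilj}+M^{jli}).\tag{2.4}$$
Eliminating the auxiliary fields returns the original action. Hence the variations of $N$ and $\beta$ show that $\mathcal H$ and $\mathcal H_i$ are non-zero constant multiples of $B_{ww}$ and $B_{wi}$. Taking traces in (2.4), we find that the data $(h,K,P,\tau)$ of any solution satisfy
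$$\operatorname{tr}P=0,\qquad \operatorname{tr}\tau=-K\cdot P,\qquad \mathcal H=0,\qquad \mathcal H_i=0.\tag{2.5}$$

**Lemma 1.** *Let smooth data on a three-manifold $Y$ satisfy (2.5). Prescribe $\det h(w)$ as a smooth function compatible with $h$ and $\operatorname{tr}K$ at $w=0$. There is exactly one formal series $h(w)$, with these data and this determinant, for which $\epsilon\,dw^2+h(w)$ is Bach-flat. If the data and the determinant are analytic, the series converges near $Y$.*

*Proof.* By (2.4), $P=-[\partial_w^2h]^\circ+\dots$ and $\tau=[\partial_w^3h]^\circ+\dots$, where the omitted terms have fewer $w$-derivatives. The determinant fixes the traces of all $\partial_w^nh$. So the data fix the derivatives of $h$ up to third order.

Varying $h$ in (2.1) shows that $[B_{ij}]^\circ$ is a non-zero multiple of $[\partial_w^4h]^\circ$, plus terms of total order at most four with at most three $w$-derivatives. Together with the determinant condition, $[B_{ij}]^\circ=0$ is thus a Cauchy–Kovalevskaya system for $h$. It has a unique formal solution, which converges in the analytic case.

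For this solution, tracelessness gives $B_{ij}=-\frac\epsilon3B_{ww}h_{ij}$. Then $\nabla^\mu B_{\mu\nu}=0$ is a linear homogeneous system solved for $\partial_wB_{ww}$ and $\partial_wB_{wi}$. Its initial values vanish by (2.5), so all Taylor coefficients of $B_{\mu\nu}$ vanish. ∎

## 3. Asymptotic analysis

Near the boundary we take the generalized FG form
$$ds^2=\frac{g}{z^2},\qquad g=dz^2+\gamma^{(0)}+z\gamma^{(1)}+z^2\gamma^{(2)}+\dots\tag{3.1}$$
By Weyl invariance we may work with $g$. Section 2 applies with $w=z$ and $\epsilon=1$, and $K=\frac12\gamma^{(1)}$ at $z=0$. On shell, (2.1) gives
$$\delta S=\int_{z=0}\sqrt{|\gamma^{(0)}|}\,\big(\tau\cdot\delta\gamma^{(0)}+P\cdot\delta\gamma^{(1)}\big).$$
So $\tau$ and $P$ are the response functions of [2], at unit AdS radius. The conditions (2.5) become
$$\operatorname{tr}P=0,\qquad 2\operatorname{tr}\tau+P\cdot\gamma^{(1)}=0,\tag{3.2}$$
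$$D_j\big(\tau^j{}_i+P^{jk}\gamma^{(1)}_{ki}\big)=\tfrac12P^{jk}D_i\gamma^{(1)}_{jk},\tag{3.3}$$
$$D_iD_jP^{ij}+r\cdot P+\tfrac14P\cdot P=\tfrac12\tau\cdot\gamma^{(1)}+\tfrac14(\operatorname{tr}\gamma^{(1)})\,P\cdot\gamma^{(1)}+2M\cdot M .\tag{3.4}$$
Equations (3.2) and (3.3) are the Ward identities of [2]. Equation (3.4) is the radial Hamiltonian constraint. It is independent of the signature of $\gamma^{(0)}$, and has to be added to the conditions listed in Theorem 1.1 of the arXiv version of [8].

As a check, consider the Mannheim–Kazanas–Riegert solution with mass parameter $m$ and Rindler parameter $a$. Put $p=\operatorname{diag}(1,-\frac12,-\frac12)$ and $a_M=(1-\sqrt{1-12am})/6$. In mixed components, $\gamma^{(1)}=\operatorname{diag}(0,-2a,-2a)$, and [2] gives
$$P=8a_Mp,\qquad \tau=-8mp+8aa_M\operatorname{diag}(1,-1,-1).$$
Equation (3.4) reads $-8a_M+24a_M^2=-8am$, which holds identically.

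**Theorem 1.** *Let $X$ be any compact connected three-manifold with non-empty boundary $\Sigma$. Let $\gamma^{(0)},\gamma^{(1)},P,\tau$ be real-analytic symmetric tensors near $\{0\}\times\Sigma$ in $\mathbb R\times\Sigma$. Assume that $\gamma^{(0)}$ is Lorentzian and $\{0\}\times\Sigma$ is spacelike. The following are equivalent.*

1. *Equations (3.2)–(3.4) hold near $\{0\}\times\Sigma$.*
2. *For some $t_0>0$ there is a Bach-flat Lorentzian metric $g$, smooth on all of $(-t_0,t_0)\times X$, with $\{0\}\times X$ spacelike, which near the boundary has the form (3.1) with these sources and responses.*

If $z$ is extended to a positive function in the interior, $g/z^2$ is an asymptotically AdS solution with a complete, non-singular spatial slice. We have already shown that 2 implies 1. The converse is proved in Section 4.

**Neumann boundary conditions.** For $\gamma^{(1)}=0$ the two responses decouple. The stress tensor is traceless and conserved, while the traceless PMR obeys
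$$D_iD_jP^{ij}+r\cdot P+\tfrac14P\cdot P=0.\tag{3.5}$$
Let $n$ be the unit normal, in the boundary, to the surfaces of constant $t$.

**Corollary 1.** *For every $X$ and $\gamma^{(0)}$ as in Theorem 1 there are solutions with $\gamma^{(1)}=0$ for which the following analytic data are prescribed arbitrarily:*

- *the four components of the traceless tensor $P$ other than $P_{nn}$, as functions on the boundary;*
- *$P_{nn}$ and $\partial_tP_{nn}$ at $t=0$;*
- *the traceless tensor $\tau$ at $t=0$.*

*If, at a point of $\Sigma$, $P\cdot P\ne0$ and $\tau$ is not a multiple of $P$, then near that point the solution is nowhere conformal to an Einstein metric.*

*Proof.* Write $P^{ij}=\bar P^{ij}+\phi\,(n^in^j+\frac13\gamma^{(0)ij})$, with $\bar P$ traceless and $\bar P_{nn}=0$. In (3.5) the coefficient of $\partial_t^2\phi$ is $\frac23(n^t)^2\neq0$. The Cauchy–Kovalevskaya theorem gives $\phi$ for any $\bar P$ and any initial values of $\phi$ and $\partial_t\phi$.

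Next choose the spatial traceless part of $\tau$ freely. Then $D_j\tau^{ji}=0$ is a Cauchy–Kovalevskaya system for $\tau^{ti}$. Theorem 1 now gives the solution.

If $e^{2\omega}g$ is Einstein, its Weyl tensor is divergence-free, which means [14]
$$\nabla^\mu C_{\mu\nu\rho\sigma}=\Upsilon^\mu C_{\mu\nu\rho\sigma},\qquad \Upsilon=-\nabla\omega .\tag{3.6}$$
At $z=0$ we have $K=M=0$, so (2.4) gives
$$\nabla^\mu C_{\mu izj}=-\tfrac14\tau_{ij},\qquad \Upsilon^\mu C_{\mu izj}=\tfrac14\Upsilon^zP_{ij}.$$
Hence no vector $\Upsilon$ solves (3.6) at the given point. Moreover $C^2=\frac12P\cdot P\ne0$ there. By the identity $C_{\mu\alpha\beta\gamma}C^{\nu\alpha\beta\gamma}=\frac14C^2\delta_\mu^\nu$, the map $\Upsilon\mapsto\Upsilon^\mu C_{\mu\nu\rho\sigma}$ is injective. Lying outside the image of an injective linear map is an open condition, so (3.6) has no solution at nearby points either. ∎

**Non-vanishing subleading term.** In this case the scalar constraint can be solved for a component of $\tau$. Let $\psi$ be the traceless part of the restriction of $\gamma^{(1)}$ to the surfaces of constant $t$.

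**Corollary 2.** *If $\psi$ has no zero on $\Sigma$, then every analytic traceless $P$, including $P=0$, occurs with the given $\gamma^{(0)}$, $\gamma^{(1)}$ and $X$. Locally, the same holds near every boundary point at which $\gamma^{(1)}$ is not pure trace.*

*Proof.* The tensor $\tau$ is determined by $\tau^{ti}$, its trace, and its spatial traceless part. Fix the trace by (3.2), and take the spatial traceless part to be $\mu\psi$. Since $\psi\cdot\gamma^{(1)}=\psi\cdot\psi>0$, equation (3.4) gives the function $\mu$ algebraically in terms of $\tau^{ti}$. Then (3.3) is a linear Cauchy–Kovalevskaya system for $\tau^{ti}$, and Theorem 1 applies.

For the local statement, suppose that $\gamma^{(1)}$ is proportional to $\gamma^{(0)}$ on every spacelike plane at a point. Any two such planes share a spacelike line, so the factors agree and $\gamma^{(1)}$ is pure trace. Thus, if it is not pure trace, we can choose $t$ so that $\psi\neq0$. We solve for $\tau$ as above and apply Lemma 1. ∎

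The global hypothesis on $\psi$ can be met, for example, when $\Sigma$ is a torus.

## 4. Regular interior

We now work on a spacelike slice, so $\epsilon=-1$ and $h$ is Riemannian.

**Theorem 2.** *Let $X$ be a compact three-manifold. Let $U$ be a connected open set with smooth boundary, whose closure lies in the interior of $X$. Let $(h,K,P,\tau)$ be smooth data that obey the two trace conditions in (2.5) everywhere, and obey $\mathcal H=\mathcal H_i=0$ outside $U$. Suppose that $U$ contains a ball on no open subset of which $h$ has a non-zero conformal Killing field.*

*Then there are smooth data $(h,K',P',\tau')$ that satisfy (2.5) on $X$ and agree with the given data outside $U$. Moreover, $\|K'-K\|_{H^1}+\|P'-P\|_{L^2}$ can be made arbitrarily small.*

No bound on the violation of the constraints in $U$ is assumed. The condition on $h$ is generic: any three-dimensional metric can be perturbed, inside any given ball, so that it has no local conformal Killing fields on a smaller ball [15, Theorem 2.1].

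**The constraint map.** Put $\tau=T-\frac13(K\cdot P)h$ with $T$ traceless. For fixed $h$ let $\Phi(K,P,T)=(\mathcal H,\mathcal H_i)$. Explicitly,
$$\mathcal H=2T\cdot K+2(D_iD_jP^{ij}+r\cdot P)+\tfrac43(\operatorname{tr}K)K\cdot P-\tfrac12P\cdot P-4M\cdot M,$$
$$\mathcal H_i=D_jT^j{}_i-\tfrac13D_i(K\cdot P)+2D_j(P^{jk}K_{ki})-P^{jk}D_iK_{jk}.\tag{4.1}$$
Let $L$ be the linearization of $\Phi$ in $(P,T)$. Then, exactly,
$$\Phi(K,P+\delta P,T+\delta T)=\Phi(K,P,T)+L(\delta P,\delta T)-(\tfrac12\delta P\cdot\delta P,\,0).\tag{4.2}$$
The operator $L$ does not depend on $T$. We may therefore make $T$ very large without affecting the estimates for the final correction.

Let $\tilde H^s$ be the space of $H^s$ sections supported in $\overline U$. It is the closure of $C_c^\infty(U)$, and its dual is $H^{-s}(U)$. In three dimensions $H^2(U)$ embeds compactly in $C^0(\overline U)$. Hence $L^1(U)\subset\tilde H^{-2}$, and a bounded, weakly convergent sequence of measures on $\overline U$ converges in norm in $\tilde H^{-2}$.

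The following linear statement is proved in Appendix A.

**Lemma 2.** *Suppose that $K=P=0$ on a ball $\mathcal O\subset U$, on no open subset of which $h$ has a non-zero conformal Killing field.*

*(a) There is no non-zero conformal Killing field in $H^2(U)$, and no non-zero solution of $L^*(N,V)=0$ in $H^2(U)$.*

*(b) There is an operator $G$, depending only on $h$ and $U$, that maps $\tilde H^s\to\tilde H^{s+2}\times\tilde H^{s+1}$ for all $s$, such that $LG-1$ maps $\tilde H^s\to\tilde H^{s+1}$. This part holds for arbitrary smooth $K$ and $P$.*

*(c) $L$ has a bounded right inverse $\mathcal R:\tilde H^{-2}\to\tilde H^0\times\tilde H^{-1}$ of the form $\mathcal Rf=G\varphi+\omega$, with $\varphi\in\tilde H^{-2}$ and $\omega\in C_c^\infty(U)$.*

**Point sources.** The term $T\cdot K$ lets us insert a source of either sign at any point.

**Lemma 3.** *Fix smooth $(h,K,P,T)$, a point $p\in U$ and $m\in\mathbb R$. There are smooth traceless tensors $\kappa_\lambda$ and $T_\lambda$, supported within distance $O(\lambda)$ of $p$, such that as $\lambda\to0$*
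$$\|\kappa_\lambda\|_{H^1}\to0,\qquad \Phi(K+\kappa_\lambda,P,T+T_\lambda)-\Phi(K,P,T)\to(m\delta_p,0)\ \text{ in }\tilde H^{-2}.$$

*Proof.* On flat $\mathbb R^3$ define the operators $A=(-\partial_2,\partial_1,0)$ and $A'_i=\delta_{i3}\Delta-\partial_i\partial_3$. They satisfy $\partial_iA_i=\partial_iA_i'=A_iA'_i=0$. For a non-zero test function $f$, the tensor
$$\zeta_{ij}=(A_iA'_j+A_jA'_i)f$$
is therefore traceless and divergence-free. It is compactly supported and has zero integral, and its Fourier transform shows that it is non-zero.

In normal coordinates $y$ at $p$, put
$$T_\lambda=\lambda^{-3}[\zeta(y/\lambda)]^\circ,\qquad \kappa_\lambda=c\,[\zeta(y/\lambda)]^\circ,\qquad 2c\int|\zeta|^2d^3y=m .$$
The support has volume $O(\lambda^3)$, and $\kappa_\lambda=O(1)$, $D\kappa_\lambda=O(\lambda^{-1})$. So $\|\kappa_\lambda\|_{H^1}=O(\lambda^{1/2})$. The change in (4.1) consists of four kinds of terms.

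- The term $2T_\lambda\cdot\kappa_\lambda$ is bounded in $L^1$ and converges weakly to $m\delta_p$.
- The term $2T_\lambda\cdot K$ is bounded in $L^1$ and converges weakly to zero, because $\int\zeta=0$.
- The divergence of $T_\lambda$ is $O(\lambda^{-2})$, because $\partial_j\zeta_{ij}=0$ and $h_{ij}=\delta_{ij}+O(|y|^2)$. Its $L^1$ norm is $O(\lambda)$.
- All other terms are at most quadratic in $(\kappa_\lambda,D\kappa_\lambda)$, with bounded coefficients. Their $L^1$ norms are $O(\lambda)$.

The sum therefore converges to $(m\delta_p,0)$ in $\tilde H^{-2}$. ∎

**Proof of Theorem 2.**

*Step 1: preparation.* Multiply $K$ and $P$ by a cutoff that vanishes on a very small ball $\mathcal O$ inside the ball of the hypothesis. If the cutoff has scale $\lambda$, the change in $H^1\times L^2$ is $O(\lambda^{1/2})$. Lemma 2 now applies, and we fix $L$ and $\mathcal R$. The error $\Phi(K,P,T)$ is smooth and supported in $\overline U$.

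*Step 2: an approximate solution.* Consider the span, in $\tilde H^{-2}$, of the elements
$$(2K\cdot T_1,\ \operatorname{div}T_1)\quad\text{and}\quad(\delta_p,0),$$
where $T_1\in C_c^\infty(U)$ is traceless and $p\in U$. Suppose that $(N,V)\in H^2(U)$ annihilates it. The second family gives $N=0$. The first then makes $V$ a conformal Killing field, so $V=0$ by Lemma 2(a). By the Hahn–Banach theorem the span is dense.

Given $\eta>0$, we can thus choose $T_1$, finitely many distinct points $p_a$, and real numbers $m_a$ such that
$$\Big\|\Phi(K,P,T+T_1)+\sum_a(m_a\delta_{p_a},0)\Big\|_{\tilde H^{-2}}<\eta .$$
Apply Lemma 3 at each $p_a$, with $\lambda$ so small that the supports are disjoint. We obtain smooth tensors $K'=K+\kappa$ and $T_2$, unchanged outside $U$, with
$$\|\kappa\|_{H^1}<\eta,\qquad \|e\|_{\tilde H^{-2}}<\eta,\qquad e:=\Phi(K',P,T_2).$$

*Step 3: an exact solution.* Let $L'$ be the linearization at $(K',P)$. By (4.1), $(L'-L)(\delta P,\delta T)$ is a sum of terms of the forms
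$$\kappa\,\delta T,\qquad \kappa\,\delta P,\qquad (D\kappa)\,\delta P,\qquad D(\kappa\,\delta P),$$
with fixed smooth coefficients. Pair these with $\chi\in H^2(U)$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^6$ give
$$\|\kappa\chi\|_{H^1}+\|\kappa D\chi\|_{L^2}+\|\chi D\kappa\|_{L^2}\le C\|\kappa\|_{H^1}\|\chi\|_{H^2}.$$
Hence $\|(L'-L)\mathcal R\|\le C\eta$ on $\tilde H^{-2}$. Also, multiplication is bounded from $L^2\times L^2$ to $\tilde H^{-2}$. All these constants are independent of $\eta$ and $T_2$.

Put $(\delta P,\delta T)=\mathcal Rf$. By (4.2), the constraints for $(K',P+\delta P,T_2+\delta T)$ become
$$f=-e-(L'-L)\mathcal Rf+(\tfrac12\delta P\cdot\delta P,\,0).$$
For small $\eta$ the right-hand side is a contraction of the ball $\|f\|\le2\eta$ in $\tilde H^{-2}$. Its fixed point solves the constraints, and $\|\delta P\|_{L^2}=O(\eta)$.

*Step 4: smoothness.* Write $\mathcal Rf=G\varphi+\omega$. By Lemma 2(b), $L'G=1+Z$, where $Z$ gains one derivative. The constraints read
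$$\varphi=-Z\varphi-L'\omega-e+(\tfrac12\delta P\cdot\delta P,\,0),$$
with $L'\omega$ and $e$ smooth. Whenever $\varphi\in\tilde H^s$, we have $\delta P\in\tilde H^{s+2}$. Starting from $s=-2$, Sobolev embedding improves the regularity as follows.

| $\delta P$ lies in | $\delta P\cdot\delta P$ lies in | hence $\varphi$ lies in |
|---|---|---|
| $L^2$ | $L^1\subset H^{-7/4}$ | $\tilde H^{-7/4}$ |
| $H^{1/4}\subset L^{12/5}$ | $L^{6/5}\subset H^{-1}$ | $\tilde H^{-1}$ |
| $H^1\subset L^4$ | $L^2$ | $\tilde H^0$ |

From then on $\delta P$ lies in a Sobolev algebra, and each step gains one derivative. So $\delta P$ and $\delta T$ are smooth on $X$ and supported in $\overline U$. ∎

**From the slice to the spacetime.** Local evolution for the Bach equation is classical [16]. We need the following form, proved in Appendix B.

**Lemma 4.** *Let $\hat g$ be a smooth Lorentzian metric near a spacelike hypersurface $Y$. Suppose that its Bach tensor vanishes to infinite order on $Y$, and vanishes identically near an open subset $Y'\subset Y$. Then there is a smooth Bach-flat metric near $Y$ that equals $\hat g$ near $Y'$.*

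**Proof of Theorem 1.** Assume (3.2)–(3.4). Apply Lemma 1 with $\epsilon=1$ and
$$\det\gamma(z)=e^{z\operatorname{tr}\gamma^{(1)}}\det\gamma^{(0)}.$$
This gives an analytic Bach-flat metric $g_c=dz^2+\gamma(z)$ with the required sources and responses. For small $\delta$ it is defined for $z<5\delta$ and small $|t|$, and its slice $t=0$ is spacelike. Identify that slice with a collar of $\Sigma$ in $X$. Its induced data satisfy (2.5) with $\epsilon=-1$.

Extend $h$, $K$ and the traceless tensors $P,T$ smoothly from $z\le4\delta$ to all of $X$. By [15] we can choose the extension of $h$ to have a ball without local conformal Killing fields. The set $U=X\setminus\{z\le4\delta\}$ is connected. Theorem 2 gives a smooth solution of the constraints on $X$ that is unchanged for $z\le4\delta$.

On $Y=X\setminus\{z\le\delta\}$ apply the formal part of Lemma 1 to these data. For $z<3\delta$, choose the determinant to be that of $g_c$ in Gaussian coordinates based on the slice. By uniqueness, the formal series agrees there with the Taylor series of $g_c$. Borel's lemma and a cutoff give a smooth metric $\hat g$ with this series, equal to $g_c$ over $\delta<z<2\delta$.

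Lemma 4 turns $\hat g$ into a Bach-flat metric near $Y$ that still equals $g_c$ near $\{\delta<z<2\delta\}$. Gluing it to $g_c$ along this overlap gives a smooth solution near the whole slice $X$. Since $X$ is compact, this neighbourhood contains a product $(-t_0,t_0)\times X$. ∎

Analyticity was used only to construct $g_c$. Any smooth solution known near a collar of a spacelike slice can be completed in the same way.

## 5. Applications

**pp-waves.** Consider
$$g=-dt^2+dx^2+dy^2+dz^2+H(u,x,z)\,du^2,\qquad u=t-y .$$
The Bach equation is $(\partial_x^2+\partial_z^2)^2H=0$. At $z=0$, equation (2.4) gives
$$\gamma^{(1)}=H_z\,du^2,\qquad P=(H_{xx}-H_{zz})\,du^2,\qquad \tau=(H_{zzz}+3H_{xxz})\,du^2 .$$
Since $du$ is null and parallel, every term of (3.4) vanishes separately. This explains why $\gamma^{(1)}$ and $P$ are independent for the waves of [6, 7]. By contrast, on a flat Neumann boundary a constant $P$ with $P\cdot P\ne0$ is forbidden by (3.5).

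Now make $x$ and $y$ periodic and take $H=p(u)z^2$, with $p\ge0$ smooth and periodic. The boundary is flat, $\gamma^{(1)}=0$, and $P=-2p\,du^2$. Since $H\ge0$, the slice $t=0$ is spacelike and causal curves obey $|dz|\le|dt|$.

For any $z_0>0$, keep the slice up to $z=z_0+1$ and complete it to a solid torus as in Section 4. The wedge $|t|+z<z_0$ is causally disconnected from the replaced part, so it can be adjoined to the resulting spacetime. The data of the wave are thus realised on $(-z_0,z_0)\times T^2$, for arbitrarily large $z_0$, by a solution that is smooth on a solid torus.

**The complete Einstein cylinder.** The Nariai metric
$$g=dz^2-\cos^2\!z\,dt^2+d\Omega^2$$
is Bach-flat, and is conformal to a member of Riegert's family [3]. At $z=0$ it has boundary $\mathbb R\times S^2$, with $\gamma^{(1)}=0$, $\tau=0$ and $P=-4r^\circ\ne0$.

Its slice $t=0$ continues smoothly through the horizon at $z=\pi/2$. Keep the part $z\le2$, complete it to a ball, and adjoin the static region $z<\pi/2$. This gives a Neumann solution with a smooth three-ball as initial slice, whose boundary is the whole Einstein cylinder and whose PMR never vanishes.

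**Energy.** On $\mathbb R\times S^2$ take $\gamma^{(1)}=P=0$ and $\tau^{ij}=m(n^in^j+\frac13\gamma^{(0)ij})$. These data satisfy (3.2)–(3.4) for every real $m$, and the energy of [2] is a non-zero multiple of $m$. By Theorem 1, smooth solutions on a ball have energies of both signs and of any size. The vanishing of the PMR during a time interval therefore gives no lower bound on the energy.

## 6. Conclusion

For analytic data and short times, the Ward identities and the scalar constraint (3.4) are the only restrictions on the holographic data of CG. Neither smoothness of the interior nor its topology adds another. Neumann solutions with non-zero PMR exist for every analytic boundary metric, with four free functions of three variables in $P$. Where $\gamma^{(1)}$ is not pure trace, the PMR is locally unrestricted.

We have not treated general non-analytic boundary data, or the long-time initial boundary value problem. It remains open which of these data extend to solutions that are regular for all time.

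## Appendix A. Proof of Lemma 2

Let $\mathcal A_1V=[D_{(i}V_{j)}]^\circ$ and $\mathcal A_2N=[D_iD_jN]^\circ$. Their adjoints, on traceless tensors, are minus the divergence and the double divergence. For $m=1,2$ there is a differential operator $Q_m$ of order $3-m$ such that
$$D^3u=Q_m\mathcal A_mu+(\text{terms of order at most two in }u).\tag{A.1}$$
It suffices to check this in flat space. If $F=\mathcal A_2N$, then
$$\partial_k\partial_i\partial_jN=\partial_kF_{ij}+\tfrac12\delta_{ij}\partial_lF_{lk}.$$
If $F=\mathcal A_1V$, write $e_{ij}=\partial_{(i}V_{j)}=F_{ij}+\theta\delta_{ij}$. The linearized Ricci tensor of $e$ vanishes, so
$$\partial_i\partial_j\theta+\delta_{ij}\Delta\theta=2\partial_k\partial_{(i}F_{j)k}-\Delta F_{ij}.$$
This expresses $\partial\partial\theta$, and hence $\partial\partial e$, through $\partial\partial F$. Differentiating $\partial_i\partial_jV_k=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij}$ then gives (A.1).

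**(a)** By (4.1), the equation $L^*(N,V)=0$ has the form
$$\mathcal A_1V=2NK^\circ,\qquad \mathcal A_2N=-Nr^\circ+\ell(N,V,DV),$$
where $\ell$ is linear, with smooth coefficients that vanish on $\mathcal O$. By (A.1), the third derivatives of $(N,V)$ are linear in its two-jet. So $H^2$ solutions are smooth in $U$, and their two-jets obey a linear ODE along every curve. Since $U$ is connected, a solution that vanishes on $\mathcal O$ vanishes on $U$. The same argument applies to conformal Killing fields.

On $\mathcal O$, the field $V$ is conformal Killing, hence zero, and $[DDN+Nr]^\circ=0$. Where $N\neq0$, this equation says that $N^{-2}h$ is Einstein. In three dimensions it then has constant curvature, so $h$ has local conformal Killing fields. This is excluded, so $N=0$ on $\mathcal O$.

**(b)** We use the Bogovskiĭ operator in the form of [17, Section 3]. On a bounded domain in $\mathbb R^3$ that is star-shaped with respect to a ball, there are operators $b^i$ with
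$$\partial_ib^if=f-\vartheta\int f,$$
where $\vartheta$ is a test function in that domain. They map $H^s$ to $H^{s+1}$ for every real $s$, and preserve support in the closure of the domain.

Cover $\overline U$ by finitely many charts in which $U$ appears as a ball or a half-ball. Let $\chi_a$ be a subordinate partition of unity. Working componentwise in each chart, define
$$(Jf)^{ijk}=-\sum_ab^ib^jb^k(\chi_af).$$
Then $J$ maps $\tilde H^s\to\tilde H^{s+3}$. In a chart, $(D^3)^*$ is minus the coordinate triple divergence, up to terms of order two. So $(D^3)^*J-1$ gains one derivative.

Taking the adjoint of (A.1), we see that $\mathcal A_m^*Q_m^*J-1$ also gains one derivative, while $Q_m^*J$ gains $m$ derivatives. Put
$$G(f_0,f_i)=\big(\tfrac12Q_2^*Jf_0,\ -Q_1^*Jf_i\big).$$
Apart from $2D_iD_j\delta P^{ij}$ and $D_j\delta T^j{}_i$, the terms of $L$ have order at most one in $\delta P$ and order zero in $\delta T$. After composition with $G$ they all gain a derivative. This proves (b).

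**(c)** By (b) and Rellich's theorem, $LG$ is a compact perturbation of the identity on $\tilde H^{-2}$. Its range is closed and has finite codimension. By (a) and the Hahn–Banach theorem, $L(C_c^\infty(U))$ is dense in $\tilde H^{-2}$. So there is a finite-dimensional space $W\subset C_c^\infty(U)$ for which
$$\tilde H^{-2}\times W\to\tilde H^{-2},\qquad(\varphi,\omega)\mapsto L(G\varphi+\omega)$$
is onto. A bounded surjection between Hilbert spaces has a bounded right inverse, which defines $\mathcal R$. ∎

## Appendix B. Proof of Lemma 4

Solve $\Box\Omega=\frac16R\,\Omega$ for the metric $\hat g$, with $\Omega=1$ and $d\Omega=0$ on $Y$. Replacing $\hat g$ by $\Omega^2\hat g$, we may assume that its scalar curvature vanishes. We undo this rescaling at the end. For zero scalar curvature, the Bach equation is
$$\Box R_{\mu\nu}+2R_{\mu\rho\nu\sigma}R^{\rho\sigma}-\tfrac12g_{\mu\nu}R_{\rho\sigma}R^{\rho\sigma}=0 .$$

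Put $F^\mu=g^{\rho\sigma}(\Gamma^\mu_{\rho\sigma}-\hat\Gamma^\mu_{\rho\sigma})$ and $e_{\mu\nu}=\nabla_{(\mu}F_{\nu)}$. Consider the system
$$R_{\mu\nu}-e_{\mu\nu}=S_{\mu\nu},\qquad \Box S_{\mu\nu}+2R_{\mu\rho\nu\sigma}S^{\rho\sigma}-\tfrac12g_{\mu\nu}S_{\rho\sigma}S^{\rho\sigma}=0\tag{B.1}$$
for $g$ and a symmetric tensor $S$. Differentiating the first equation once makes (B.1) a quasilinear wave system for $(g,\hat\nabla g,S)$, with diagonal principal part $g^{\rho\sigma}\partial_\rho\partial_\sigma$. Smooth Cauchy data give a unique smooth local solution, with finite speed of propagation [18].

Take the Cauchy data of $(\hat g,\operatorname{Ric}\hat g)$. This pair solves (B.1) to infinite order on $Y$, so the solution has the same Taylor series there. It solves (B.1) exactly near $Y'$, so $g=\hat g$ near $Y'$.

Let $\sigma=S^\mu{}_\mu$ and $Z_\nu=\nabla^\mu S_{\mu\nu}$. These and $F$ vanish to infinite order on $Y$. The contracted Bianchi identity, and the trace and divergence of the second equation in (B.1), give
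$$\Box F_\nu+R_\nu{}^\rho F_\rho=\nabla_\nu\sigma-2Z_\nu,\qquad \Box\sigma=-2S^{\rho\sigma}e_{\rho\sigma},$$
$$\Box Z_\nu+S_\nu{}^\rho Z_\rho=-\nabla^\rho(e_{\rho\sigma}S^\sigma{}_\nu)-(\nabla_\nu e_{\rho\sigma}-\nabla_\sigma e_{\rho\nu})S^{\rho\sigma}.$$
After the first two equations are differentiated once, these form a linear homogeneous wave system for $(F,\nabla F,\sigma,\nabla\sigma,Z)$. Its Cauchy data vanish, so $F=\sigma=0$ near $Y$. Hence $S_{\mu\nu}=R_{\mu\nu}$ and $R=0$, and $g$ is Bach-flat. ∎

## References

1. J. Maldacena, *Einstein gravity from conformal gravity*, arXiv:1105.5632.
2. D. Grumiller, M. Irakleidou, I. Lovrekovic and R. McNees, *Conformal gravity holography in four dimensions*, arXiv:1310.0819.
3. R. J. Riegert, Phys. Rev. Lett. 53 (1984) 315; P. D. Mannheim and D. Kazanas, Astrophys. J. 342 (1989) 635.
4. H. Lü, Y. Pang, C. N. Pope and J. F. Vázquez-Poritz, *AdS and Lifshitz black holes in conformal and Einstein–Weyl gravities*, arXiv:1204.1062.
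5. C. Corral, F. Diaz, B. Diez, E. Papantonopoulos and P. Sundell, *Partially massless condensates and reentrant NUT/Bolt phase transitions in conformal gravity*, arXiv:2611.05787.
6. A. Bhatnagar and I. Lovrekovic, *Holography of pp-waves in conformal gravity*, arXiv:2011.05727.
7. M. Irakleidou and I. Lovrekovic, *Asymptotic symmetry algebras of conformal gravity in four dimensions*, Phys. Rev. D 96 (2017).
8. A. Alaee and E. Woolgar, *Formal power series for asymptotically hyperbolic Bach-flat metrics*, arXiv:1809.06338.
9. M. J. Gursky and S. Zhang, *Rigidity for Bach-flat metrics on manifolds with boundary and applications*, arXiv:2007.04355.
10. D. G. Boulware, in *Quantum Theory of Gravity*, Adam Hilger (1984); J. Klusoň, M. Oksanen and A. Tureanu, arXiv:1311.4141; M. Irakleidou, I. Lovrekovic and F. Preis, arXiv:1505.05820.
11. J. Corvino, Commun. Math. Phys. 214 (2000) 137; J. Corvino and R. Schoen, J. Differential Geom. 73 (2006) 185.
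12. E. Delay, arXiv:1003.0535; P. Isett, Y. Mao, S.-J. Oh and Z. Tao, arXiv:2509.04617.
13. S. Czimek and I. Rodnianski, *Obstruction-free gluing for the Einstein equations* (2022); Y. Mao, S.-J. Oh and Z. Tao, arXiv:2308.13031.
14. C. Kozameh, E. T. Newman and K. P. Tod, *Conformal Einstein spaces*, Gen. Rel. Grav. 17 (1985) 343.
15. R. Beig, P. T. Chruściel and R. Schoen, *KIDs are non-generic*, arXiv:gr-qc/0403042.
16. R. Schimming, *Cauchy's problem for Bach's equations of general relativity*, Banach Center Publ. 12 (1984). The reduction in Appendix B follows the method used for quadratic gravity by D. R. Noakes, J. Math. Phys. 24 (1983) 1846.
17. M. Costabel and A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, arXiv:0808.2614.
18. Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press (2009).
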